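# A short proof of the classification of vacuum weighted Einstein spacetimes with harmonic curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brozos-Vázquez and Mojón-Álvarez classified the four-dimensional Lorentzian solutions of $h\rho-\operatorname{Hes}_h+(\Delta h)g=0$ with harmonic curvature. Their proof treats each Jordan type of the Ricci operator in an adapted frame, and it excludes complex eigenvalues by a Gröbner basis computation. We replace this analysis by one identity: when $\nabla h$ is not lightlike, the Ricci operator satisfies a quadratic equation on $\nabla h^\perp$. The full classification follows by hand, in a slightly stronger form.

## 1. Introduction

Let $(M,g)$ be a connected Lorentzian manifold with Ricci tensor $\rho$, Ricci operator $\operatorname{Ric}$, scalar curvature $\tau$ and Weyl tensor $W$. Given a smooth function $h>0$, we call $(M,g,h)$ a *solution* if

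$$h\rho-\operatorname{Hes}_h+(\Delta h)g=0. \tag{1}$$

As in [1], we assume that $\nabla h$ vanishes nowhere and has constant causal character.

A *Kundt field* is a lightlike vector field $V$ such that $\nabla_VV=0$ and $\nabla_XV\in\mathbb RV$ for all $X\perp V$. A spacetime that locally carries such a field is *Kundt*. It is a *pp-wave* if it locally carries a parallel lightlike field $V$ with $R(X,Y)=0$ for all $X,Y\perp V$.

**Theorem.** *Let $(M,g,h)$ be a four-dimensional solution with harmonic curvature and $W\not\equiv0$. Assume that the Jordan type of $\operatorname{Ric}$ is constant. Then the eigenvalues of $\operatorname{Ric}$ are real, and one of the following holds.*

1. *$\operatorname{Ric}$ is diagonalizable, $g(\nabla h,\nabla h)\ne0$, and every point has a neighborhood isometric to one of the following:*

   (a) *a product $I_2\times\tilde M$, where $\tilde M=I_1\times_\xi N$ is a three-dimensional warped product solution with zero scalar curvature, $I_1,I_2$ are intervals, and $N$ is a surface of constant Gauss curvature;*

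   (b) *a product $N_1\times N_2$ of surfaces of constant Gauss curvatures $\kappa/2$ and $\kappa$, where $\kappa=\tau/3\neq0$.*

2. *$(M,g)$ is Kundt, and one of the following holds:*

   (a) *$\nabla h$ is lightlike and is a Kundt field, and $\operatorname{Ric}$ is nilpotent. The line field $\mathbb R\nabla h$ is parallel if and only if $\operatorname{Ric}^2=0$, and in that case $(M,g)$ is a pp-wave.*

   (b) *$\nabla h$ is spacelike, and locally $\operatorname{Ric}=\pm g(V,\cdot)V$ for a Kundt field $V\perp\nabla h$.*

This contains the main theorem of Brozos-Vázquez and Mojón-Álvarez [1, Theorem 1.2]. (We use the numbering of the arXiv version.) In case 2(a), their statement calls the line field of $\nabla h$ "parallel". What is proved there, and here, is that it is parallel along $\nabla h^\perp$. It need not be parallel in all directions, since [1, Example 6.8] has $\operatorname{Ric}^2\ne0$.

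### Previous work

To my knowledge, the proof in [1] is the only one known. For non-lightlike $\nabla h$, it computes connection coefficients separately for each of the four Jordan types.

- The diagonalizable type follows the Riemannian classification of Kim and Shin [4]. One shows that all eigenvalues are functions of $h$, excludes three distinct eigenvalues on $\nabla h^\perp$, constructs a multiply warped product, and analyzes its ODEs.
- Complex eigenvalues are excluded by four lemmas, followed by a Gröbner basis computation for six polynomials in five variables.
- The two remaining types each need their own frame computation.

The lightlike case relies on [2]. Solutions on pure radiation waves are treated in [3]. The higher-dimensional Riemannian problem is treated by Li [6] and Kim [5], again with Ricci eigenframes.

### What is new

The new step is Proposition 1. It is obtained by taking one divergence, with no assumption on the Jordan type. It replaces the computations of connection coefficients, the analysis of the ODE system and the computer algebra. It also sharpens the theorem of [1] in two ways.

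- In case 1 the local models hold at every point, not only on an open dense set.
- In case 2(b) we get $\tau=0$ and $\operatorname{Ric}^2=0$. In particular, the spacelike Type III case of [1, Theorem 6.7(1)] does not occur.

Some ingredients have precedents. Formulas (3) and (4) below are standard [1, 4], and (12) is a basic property of Codazzi tensors [10]. Divergences of identities like (3) were used by Cao and Chen [7] and by Qing and Yuan [8] to study the Bach tensor. For Ricci solitons, a quadratic equation for the principal curvatures of the level sets is derived in [9] from a multiply warped product decomposition. Nilpotency and the Kundt property for lightlike $\nabla h$ are due to [2].

We use no result from these papers without proving it. Besides the Bianchi identities, we use three textbook facts, each stated where it is needed: the form of a three-dimensional curvature tensor, the local de Rham splitting, and the scalar curvature of a warped product.

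## 2. Basic identities

Our conventions are $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $\operatorname{Ric}X=\sum_i\varepsilon_iR(X,e_i)e_i$, where $(e_i)$ is an orthonormal basis and $\varepsilon_i=g(e_i,e_i)$. Harmonic curvature means

$$\sum_i\varepsilon_i(\nabla_{e_i}R)(X,e_i)=0.$$

By the second Bianchi identity, this is equivalent to the Codazzi equation for $\operatorname{Ric}$, and it implies that $\tau$ is constant. Put

$$\kappa=\tau/3,\qquad A=\operatorname{Ric}-\kappa I,\qquad Z=\nabla h,\qquad Q=g(Z,Z).$$

The trace of (1) gives $\Delta h=-\kappa h$. Hence

$$\nabla_XZ=hAX,\qquad(\nabla_XA)Y=(\nabla_YA)X,\qquad\operatorname{tr}A=-\kappa. \tag{2}$$

Differentiating the first equation and using the second gives

$$R(X,Y)Z=X(h)AY-Y(h)AX. \tag{3}$$

The left side is orthogonal to $Z$, so $X(h)g(AZ,Y)=Y(h)g(AZ,X)$. Thus $AZ$ is a multiple of $Z$, and for a smooth function $\lambda$ we have

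$$AZ=\lambda Z,\qquad dQ=2h\lambda\,dh,\qquad d\lambda\wedge dh=0. \tag{4}$$

Here the second equation follows from (2), and the third from $d(dQ)=0$. Differentiating $AZ=\lambda Z$ gives

$$(\nabla_ZA)X=(\nabla_XA)Z=X(\lambda)Z+h(\lambda A-A^2)X. \tag{5}$$

Since $\operatorname{tr}A=-\kappa$ is constant, the trace of (5) is

$$Z(\lambda)=h\left(\kappa\lambda+\operatorname{tr}A^2\right). \tag{6}$$

## 3. The quadratic identity

In this section $Q\ne0$. Then $E=Z^\perp$ is nondegenerate, three-dimensional and $A$-invariant. Set

$$C=\left(A+\tfrac\kappa2I\right)\big|_E,\qquad p=\operatorname{tr}C,\qquad q=\operatorname{tr}C^2.$$

**Proposition 1.** *On $E$,*

$$6C^2-3pC=(2q-p^2)I.$$

*Proof.* Fix a point and an orthonormal basis $e_0,\dots,e_3$ with $e_0\in\mathbb RZ$. Let $X,Y\in E$. We compute

$$S(X)=\sum_{i=1}^3\varepsilon_iR(X,e_i)Ce_i$$

in two ways.

*First computation.* By (3),

$$R(X,Y)Z=0,\qquad R(X,Z)Z=-Q\,AX. \tag{7}$$

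So $R(X,Y)$ preserves $E$, and $R$ restricts to an algebraic curvature tensor on $E$. Its Ricci operator is

$$\sum_{i=1}^3\varepsilon_iR(X,e_i)e_i=\operatorname{Ric}X-Q^{-1}R(X,Z)Z=2CX. \tag{8}$$

Write $(X\wedge Y)v=g(Y,v)X-g(X,v)Y$. In dimension three, an algebraic curvature tensor with Ricci operator $r$ equals $rX\wedge Y+X\wedge rY-\frac12(\operatorname{tr}r)X\wedge Y$. Therefore, on $E$,

$$R(X,Y)=2\,CX\wedge Y+2\,X\wedge CY-p\,X\wedge Y. \tag{9}$$

Substituting this into the definition of $S$ gives

$$S=2(pC-C^2)+2(qI-C^2)-p(pI-C)=-4C^2+3pC+(2q-p^2)I. \tag{10}$$

*Second computation.* Apply $\nabla_{e_i}$ to the tensor identity (3), put $Y=e_i$, multiply by $\varepsilon_i$, and sum over $i=0,\dots,3$. The terms containing $\nabla R$ sum to zero because the curvature is harmonic. Since $X(h)=X(\lambda)=0$, equations (2) and (5) give

$$
\begin{aligned}
h\sum_{i=0}^3\varepsilon_iR(X,e_i)Ae_i
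&=hA^2X-(\Delta h)AX-(\nabla_ZA)X\\
&=h\left(2A^2+\kappa A-\lambda A\right)X.
\end{aligned}
$$

By (7), the summand with $i=0$ is $-\lambda AX$. Hence

$$\sum_{i=1}^3\varepsilon_iR(X,e_i)Ae_i=(2A^2+\kappa A)X=2CAX.$$

Adding $\kappa/2$ times (8), we obtain

$$S=2C^2. \tag{11}$$

Comparing (10) and (11) proves the proposition. ∎

**Corollary 2.** *At each point, exactly one of the following holds:*

(i) *$C$ is a multiple of the identity;*

(ii) *$C$ is diagonalizable with real eigenvalues $0,c,c$, where $c\neq0$;*

(iii) *$C^2=0$ and $C\ne0$.*

*In particular, $\operatorname{Ric}$ has real eigenvalues. At points of type (i), $W=0$.*

*Proof.* Put $D=C-\frac p4I$, so that $\operatorname{tr}D=\frac p4$. By Proposition 1, $D^2=\mu I$ for some real $\mu$. Since $\dim E$ is odd, $D$ has a real eigenvalue, so $\mu\ge0$.

If $\mu=0$, then $\operatorname{tr}D=0$. Thus $p=0$ and $C^2=0$, which gives (i) or (iii).

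If $\mu>0$, then $D$ is diagonalizable. Either it is scalar, or its eigenvalues are $-d,d,d$ with $d\ne0$. In the latter case $\frac p4=\operatorname{tr}D=d$, so $C$ has eigenvalues $0,2d,2d$.

Finally, suppose that $C=cI$. The Schouten operator $P=\frac12(A+\frac\kappa2I)$ equals $c/2$ on $E$ and has trace $\kappa/2$. So $PZ=\frac12(\kappa-3c)Z$, and the curvature tensor $R_0(X,Y)=PX\wedge Y+X\wedge PY$ satisfies

$$R_0(X,Y)=c\,X\wedge Y,\qquad R_0(X,Z)Z=\left(\tfrac\kappa2-c\right)QX=-Q\,AX$$

for $X,Y\in E$. By (7) and (9), $R=R_0$. This means that $W=0$. ∎

## 4. Proof of the theorem

We use the local de Rham splitting [12]: a nondegenerate parallel distribution and its orthogonal complement are locally tangent to the factors of a metric product.

### 4.1. The case $Q\ne0$, with $\operatorname{Ric}$ diagonalizable

Type (iii) does not occur, and $W\not\equiv0$. So the set of points of type (ii) is nonempty. It is open, because it is the set where the eigenvalues of $C$ are not all equal. Let $U$ be one of its components. We first work on $U$, and then show that $U=M$.

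The tensor $T(X,Y,Y')=g((\nabla_XA)Y,Y')$ is totally symmetric by (2). If $Y,Y'$ are eigenvector fields of $A$ with the same eigenvalue function $a$, then differentiating $AY=aY$ gives

$$T(X,Y,Y')=X(a)\,g(Y,Y'). \tag{12}$$

The eigenspaces of a diagonalizable self-adjoint operator are nondegenerate, so $\ker C$ is locally spanned by a field $e$ with $g(e,e)=\pm1$. Since $Ae=-\frac\kappa2e$, (12) gives $T(Z,e,e)=0$. By (5), this is the first equation below. The second is $\operatorname{tr}A=-\kappa$.

$$\kappa\left(\lambda+\tfrac\kappa2\right)=0,\qquad\lambda+2c=\tfrac\kappa2. \tag{13}$$

**Suppose $\kappa\ne0$.** Then $\lambda=-\kappa/2$ and $c=\kappa/2$. So $A$ has the two constant eigenvalues $-\kappa/2$ and $0$, each of multiplicity two. Among any three eigenvectors, two have the same eigenvalue. Hence (12) and the symmetry of $T$ give $T=0$.

Both eigendistributions are therefore parallel, and $U$ is locally a product of two surfaces. On the factors, $\operatorname{Ric}=A+\kappa I$ equals $\kappa/2$ and $\kappa$. This is 1(b).

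**Suppose $\kappa=0$.** Then $A=\operatorname{Ric}$ has eigenvalues $\lambda,0,c,c$, with $\lambda=-2c\ne0$. We have $T(e,\cdot,\cdot)=0$, because:

- $T(e,e,\cdot)=0$ by (12);
- $T(e,Z,\cdot)=0$ by (5), since $Ae=0$ and $e(\lambda)=0$;
- $T(e,Y,Y')=e(c)g(Y,Y')=0$ for $Y,Y'$ in the $c$-eigenspace.

Thus $A\nabla_Xe=-(\nabla_XA)e=0$ for every $X$. Since $\nabla_Xe\perp e$ and $A$ is invertible on $e^\perp$, the field $e$ is parallel. So $U$ is locally a product $I_2\times\tilde M$, with $e$ tangent to $I_2$. As $e(h)=0$, the function $h$ is defined on $\tilde M$. It solves (1) there, and $\tilde\tau=\tau=0$.

By (4), there is a local function $t$ on $\tilde M$ with $dt=dh/\sqrt{|Q|}$, and both $h$ and $c=-\lambda/2$ are functions of $t$. Let $\varepsilon$ be the sign of $Q$. Flowing a level surface $N$ along $\partial_t=\varepsilon\nabla t$ gives

$$\tilde g=\varepsilon\,dt^2+g_t,\qquad Z=\varepsilon h'\partial_t.$$

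For $X$ tangent to the level surfaces we have $\nabla_XZ=hcX$. Hence $\partial_tg_t=(2\varepsilon hc/h')\,g_t$, and so $g_t=\xi(t)^2g_N$. The scalar curvature formula for a warped product [11, Chapter 7] now reads

$$0=\tilde\tau=2\xi^{-2}\left(K_N-\varepsilon(\xi')^2-2\varepsilon\xi\xi''\right).$$

Fixing $t$ shows that the Gauss curvature $K_N$ is constant. This is 1(a).

**It remains to show that $U=M$.** If $\kappa\ne0$, then $c$ is a nonzero constant on $U$. If $\kappa=0$, then (6) gives $Z(\lambda)=\frac32h\lambda^2$ on $U$. By (4),

$$4Q\,d\lambda=4Z(\lambda)\,dh=6h\lambda^2\,dh=3\lambda\,dQ.$$

So $\lambda^4/Q^3=16c^4/Q^3$ is a nonzero constant on $U$.

Since $Q$ vanishes nowhere, in both cases $c=p/2$ is nonzero on the closure of $U$. By continuity, $C$ has eigenvalues $0,c,c$ there, so the closure consists of points of type (ii). Thus $U$ is closed as well as open, and $U=M$.

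### 4.2. The case $Q\ne0$, with $\operatorname{Ric}$ not diagonalizable

Now every point is of type (iii). The only eigenvalue of $A$ on $E$ is $-\kappa/2$, so $\operatorname{tr}A=-\kappa$ gives $\lambda=\kappa/2$. Then $\operatorname{tr}A^2=\kappa^2$, and (6) becomes $0=\frac32h\kappa^2$. Therefore

$$\kappa=0,\qquad A=\operatorname{Ric},\qquad AZ=0,\qquad A^2=0\ne A.$$

The image of $A$ is totally null, so in Lorentzian signature it is a line. Since $A$ is self-adjoint, locally $A=\pm g(V,\cdot)V$ for a smooth lightlike field $V$. From $AZ=0$ we get $V\perp Z$. A timelike vector cannot be orthogonal to a lightlike one, so $Z$ is spacelike.

Take $X\perp V$, and take $Y$ with $g(V,Y)=1$. The Codazzi equation $(\nabla_XA)Y=(\nabla_YA)X$ reads

$$\nabla_XV+g(\nabla_XV,Y)V=g(\nabla_YV,X)V.$$

Hence $\nabla_XV\in\mathbb RV$, and the same equation then gives $\nabla_XV=\frac12g(\nabla_YV,X)V$. For $X=V$ this vanishes, since $g(V,V)=0$. So $V$ is a Kundt field, which proves 2(b).

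### 4.3. The case $Q=0$

By (4), $\lambda=0$, and then (6) gives $\operatorname{tr}A^2=0$. Since $A$ is self-adjoint and $AZ=0$, its image lies in $Z^\perp$. So $A$ is block triangular with respect to the flag $\mathbb RZ\subset Z^\perp\subset TM$. Its diagonal blocks are $0,\bar A,0$, where $\bar A$ is the induced self-adjoint operator on the positive definite plane $Z^\perp/\mathbb RZ$.

From $\operatorname{tr}\bar A^2=\operatorname{tr}A^2=0$ we get $\bar A=0$. Thus $A(Z^\perp)\subset\mathbb RZ$ and $A^3=0$. In particular $\kappa=-\operatorname{tr}A=0$, so $\operatorname{Ric}=A$ is nilpotent. The equation $\nabla Z=hA$ now shows that $Z$ is a Kundt field.

The same equation shows that $\mathbb RZ$ is parallel exactly when $\operatorname{im}A\subset\mathbb RZ$. This is equivalent to $A^2=0$, because $g(A^2X,X)=g(AX,AX)$ and the only null vectors in $Z^\perp$ are the multiples of $Z$.

Suppose now that $A^2=0$. Then $AX=fX(h)Z$ for some function $f$, and (3) gives $R(\cdot,\cdot)Z=0$. Writing $\nabla Z=\omega\otimes Z$, this says that $d\omega=0$. Locally $\omega=d\phi$, and $\exp(-\phi)Z$ is parallel.

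Let $e_1,e_2\in Z^\perp$ be orthonormal. Every curvature component with an entry $Z$ vanishes. Computing the Ricci contraction in a null frame containing $Z,e_1,e_2$ therefore gives

$$R(e_1,e_2)e_2=\operatorname{Ric}e_1=0,\qquad R(e_2,e_1)e_1=\operatorname{Ric}e_2=0.$$

So the skew-adjoint operator $R(e_1,e_2)$ vanishes on the hyperplane $Z^\perp$, and hence is zero. Together with $R(Z,\cdot)=0$, this gives $R(X,Y)=0$ for all $X,Y\perp Z$. Thus $(M,g)$ is a pp-wave. This proves 2(a) and completes the proof of the theorem. ∎

**Remark.** Sections 2, 3 and 4.1 do not use the signature of $g$. They therefore also reprove the Kim–Shin local classification [4] of four-dimensional Riemannian vacuum static spaces that have harmonic curvature and are not locally conformally flat, on the set where the potential and its gradient are nonzero.
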